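# Mean dimension of induced and affine actions of sofic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Zhang proved that an action of an infinite amenable group on a compact metrizable space $X$ has positive entropy if and only if the induced action on the space $\mathcal M(X)$ of probability measures has positive, equivalently infinite, mean dimension. We determine the mean dimension of $\mathcal M(X)$ for every infinite sofic group. It is infinite if some invariant measure on $X$ is not disjoint from a Bernoulli shift, and at most zero otherwise. This criterion agrees with positive entropy of $X$, for all $X$, exactly when the group is amenable. We deduce it from two results on affine actions on compact convex sets: an exact formula for their mean dimension as a von Neumann dimension, and a zero–infinity law in dual Banach spaces not containing $c_0$.

## 1. Introduction

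Throughout, $\Gamma$ is a countably infinite sofic group and $\Sigma$ is a sofic approximation of $\Gamma$. A *system* is a continuous action of $\Gamma$ on a nonempty compact metrizable space. We write $h_\Sigma$ for sofic topological entropy [KL16] and $\operatorname{mdim}_\Sigma$ for sofic mean dimension [Li13]. For amenable $\Gamma$ these equal the classical invariants $h_{\rm top}$ and $\operatorname{mdim}$.

### Known results

For amenable $\Gamma$,
$$h_{\rm top}(X)>0\iff h_{\rm top}(\mathcal M(X))>0\iff \operatorname{mdim}(\mathcal M(X))>0\iff \operatorname{mdim}(\mathcal M(X))=\infty. \tag{1}$$
The first equivalence is due to Glasner and Weiss [GW95]. The others are due to Burguet and Shi [BS25] for $\mathbb Z$, and to Shi and Zhang [SZ23] for all infinite amenable groups. Liu and Qiao [LQ25] later proved a version for factor maps, and Li and Liu [LL25] described the IE-tuples of $\mathcal M(X)$. Both of these results also assume amenability. For dual unit balls of Banach spaces, Kerr and Li [KL05] characterized positive entropy by $\ell^1$-structure along orbits.

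For nonamenable groups, sofic mean dimension can depend on $\Sigma$ [LL26]. Formulas for mean dimension in terms of von Neumann dimension are known for algebraic actions [LLi18, Ha17]. The analogy between the two notions goes back to Gromov [Gr99].

### New results

A *Bernoulli shift* is a space $\Omega=(B^\Gamma,\nu^\Gamma)$, where $(B,\nu)$ is a standard probability space, with the action $(s\omega)_t=\omega_{ts}$. Call a system $X$ *Bernoulli-correlated* if, for some Bernoulli shift, there is an invariant probability measure on $X\times\Omega$ that has second marginal $\nu^\Gamma$ and is not a product measure.

**Theorem A.** *For every system $X$,*
$$\operatorname{mdim}_\Sigma(\mathcal M(X))=h_\Sigma(\mathcal M(X))=\begin{cases}\infty&\text{if $X$ is Bernoulli-correlated,}\\ -\infty&\text{if $X$ has no invariant probability measure,}\\ 0&\text{otherwise.}\end{cases}$$
*In particular, if $h_\Sigma(X)>0$ for one sofic approximation, then $\operatorname{mdim}_\Sigma(\mathcal M(X))=\infty$ for all of them.*

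**Theorem B.** *If $\Gamma$ is amenable, then $X$ is Bernoulli-correlated if and only if $h_{\rm top}(X)>0$. If $\Gamma$ is not amenable, there is a system $X$ with $h_\Sigma(X)=0$ and $\operatorname{mdim}_\Sigma(\mathcal M(X))=\infty$ for every $\Sigma$.*

The amenable half of Theorem B is classical. We include a short proof, so that Theorem A recovers all of (1). Thus the last two equivalences of (1) hold for every infinite sofic group, while the first characterizes amenability.

An *affine system* is an action of $\Gamma$ by affine homeomorphisms on a nonempty compact metrizable convex subset $K$ of a Hausdorff locally convex space. Let $A(K)$ be the space of continuous real affine functions on $K$. A *Bernoulli map* is a measurable, almost everywhere equivariant map $\Phi$ from a Bernoulli shift $\Omega$ to $K$. Put
$$H_\Phi=\overline{\{f\circ\Phi-\mathbb E(f\circ\Phi):f\in A(K)\}}\subset L^2_0(\Omega),\qquad \beta(K)=\sup_\Phi\ \dim_\Gamma H_\Phi ,$$
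where $L^2_0$ denotes the functions of mean zero and $\dim_\Gamma$ is von Neumann dimension. Also put
$$\alpha(K)=\sup\big(m-\mathbb E|\zeta_e-g(x)|^2\big).$$
This supremum is over all $m\ge1$, all $g\in A(K)^m$, and all random pairs $(x,\zeta)\in K\times(\mathbb R^m)^\Gamma$ with invariant law such that the $\zeta_s$ are independent standard Gaussian vectors. Empty suprema are $-\infty$.

**Theorem C.** *For every affine system $K$,*
$$\operatorname{mdim}_\Sigma(K)=\alpha(K)=\beta(K).$$
*In particular, $\operatorname{mdim}_\Sigma(K)$ does not depend on $\Sigma$. It is $-\infty$ if $K$ has no fixed point. Otherwise the supremum defining $\beta(K)$ is attained. The entropy $h_\Sigma(K)$ is $-\infty$, $0$ or $\infty$ according as $\beta(K)$ is $-\infty$, zero or positive.*

**Theorem D.** *Let $\Gamma$ act by linear isometries on a separable real Banach space $E$ whose dual contains no isomorphic copy of $c_0$. Then every nonempty invariant weak\*-compact convex set $K\subset E^*$ satisfies*
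$$\operatorname{mdim}_\Sigma(K)=h_\Sigma(K)\in\{-\infty,0,\infty\}.$$
*This applies to all nonempty closed convex invariant subsets of $\mathcal M(X)$, of the state space of a separable unital $C^*$-algebra, and of a metrizable Choquet simplex.*

To my knowledge, Theorem C and the mean dimension statement in Theorem D are new even for $\Gamma=\mathbb Z$.

The proofs use no tilings. They rest on the convexity of the microstate spaces of an affine system, which allows us to measure them by Gaussian width. Several ideas come from elsewhere:

- Microstates are built from independent noise, as in Kerr's work on Bernoulli actions [Ke14].
- The definition of $\alpha$ is modelled on the statistical dimension of a convex cone [ALMT14].
- The example in Theorem B is a topological version of an inverse-limit idea of Bowen [Bo16].

## 2. Preliminaries

### Sofic invariants

Write $\Sigma=(\sigma_i:\Gamma\to\operatorname{Sym}(V_i))_i$. We usually drop the index $i$ and put $n=|V|$, so $n\to\infty$. For fixed $s,t\in\Gamma$, all but $o(n)$ points $v\in V$ satisfy $\sigma_ev=v$, $\sigma_s\sigma_tv=\sigma_{st}v$, and, if $s\ne t$, $\sigma_sv\neq\sigma_tv$.

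Let $d$ be a compatible metric on a system $X$. For $\varphi,\psi\in X^V$ put
$$d_2(\varphi,\psi)^2=\frac1n\sum_v d(\varphi(v),\psi(v))^2,\qquad d_\infty(\varphi,\psi)=\max_v d(\varphi(v),\psi(v)).$$
For finite $F\subset\Gamma$ and $\delta>0$, the microstate space is
$$\operatorname{Map}=\operatorname{Map}(F,\delta,\sigma)=\{\varphi\in X^V: d_2(s\varphi,\varphi\circ\sigma_s)\le\delta\text{ for all }s\in F\}.$$
The order of a finite open cover is its maximal multiplicity minus one. Let $\mathcal D(\mathcal U)$ be the least order of a finite open refinement of $\mathcal U$. Let $\operatorname{sep}_\varepsilon$ denote the largest size of a subset with pairwise distances at least $\varepsilon$. Define
$$\operatorname{mdim}_\Sigma(X)=\sup_{\mathcal U}\inf_{F,\delta}\limsup_i\frac{\mathcal D(\mathcal U^V|_{\operatorname{Map}})}{n},\qquad h_p(\varepsilon)=\inf_{F,\delta}\limsup_i\frac{\log\operatorname{sep}_\varepsilon(\operatorname{Map},d_p)}{n},$$
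where $\mathcal U$ ranges over finite open covers of $X$ and $p\in\{2,\infty\}$. Empty microstate spaces contribute $-\infty$. We use the following facts.

- **(S1)** $h_\Sigma(X)=\sup_\varepsilon h_2(\varepsilon)=\sup_\varepsilon h_\infty(\varepsilon)$. Entropy does not increase on passing to a subsystem. For a subshift it can be computed by counting the words $(\varphi(v)_e)_{v\in V}$ with $\varphi\in\operatorname{Map}$ [KL16, Chapter 10].
- **(S2)** $\operatorname{mdim}_\Sigma(X)\le\liminf_{\varepsilon\to0}h_\infty(\varepsilon)/|\log\varepsilon|$ [Li13, Theorem 6.1].
- **(S3)** If $X$ has no invariant probability measure, both invariants are $-\infty$ [Li13, Remark 2.6].

### Gaussian width

For nonempty bounded $T\subset\mathbb R^N$, put $w(T)=\mathbb E\sup_{y\in T}\langle z,y\rangle$, where $z$ is a standard Gaussian vector.

- **(G1)** For linear $L$, we have $w(LT)\le\|L\|\,w(T)$. This follows from the Sudakov–Fernique inequality [Ve18, Chapter 7].
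- **(G2)** $T$ can be covered by at most $\exp(C_0w(T)^2/r^2)$ Euclidean balls of radius $r$, with $C_0$ an absolute constant. This is Sudakov's inequality [Ve18, Chapter 7].
- **(G3)** If $T$ is a closed subset of the unit sphere and $G$ is a standard Gaussian $k\times N$ matrix, then $\mathbb E\min_{y\in T}|Gy|\ge\sqrt{k-1}-w(T)$. This follows from Gordon's inequality [Go88, Corollary 1.2].

### Von Neumann dimension

We use real Hilbert spaces. The facts below follow from their complex versions [Lü02, Chapter 1; Ta79, Chapter V] by complexification.

A *Hilbert module* is a representation of $\Gamma$ isomorphic to a closed invariant subspace of $\ell^2(\Gamma)^{\oplus\mathbb N}$. If $P$ is the projection onto that subspace, its dimension is $\sum_j\|P\delta_{e,j}\|^2$. Dimension vanishes only on the zero module and is continuous along increasing unions. For a Bernoulli shift, $L^2_0(\Omega)$ is a Hilbert module, because $\Gamma$ permutes a product orthonormal basis with finite stabilizers.

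Let $\mathcal N$ be the weak closure of $\mathbb R\Gamma$ acting on $\ell^2(\Gamma)$. It acts normally on every Hilbert module, with $\mathbb R\Gamma$ strongly dense. Bounded equivariant operators between Hilbert modules are $\mathcal N$-linear. Give $\mathcal N_m=M_m(\mathcal N)$ its usual faithful trace, with $\operatorname{Tr}1=m$, and put $\|a\|_2^2=\operatorname{Tr}(a^*a)$.

Let $H$ be a Hilbert module and $u\in H^m$. There is a unique positive $D_u\in L^1(\mathcal N_m)$ such that
$$\langle au,u\rangle=\operatorname{Tr}(aD_u)\qquad(a\in\mathcal N_m).$$
Let $p(u)$ be the support projection of $D_u$. Then $au=0$ if and only if $a\,p(u)=0$. If $[u]$ is the closed invariant span of the components of $u$, then
$$\dim_\Gamma[u]=\operatorname{Tr}p(u). \tag{2}$$
Indeed, $au\mapsto aD_u^{1/2}$ identifies $[u]^m=\overline{\mathcal N_mu}$ with $L^2(\mathcal N_m)p(u)$, which has dimension $m\operatorname{Tr}p(u)$.

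Finally, $D_u=1$ exactly when the translates of the components of $u$ form an orthonormal family.

### Conventions for affine systems

If $K$ has no fixed point, it has no invariant probability measure, since the barycenter of one would be fixed. All quantities in Theorem C are then $-\infty$, by (S3). **In Sections 3–5 we therefore assume that $K$ has a fixed point.** Then $\operatorname{Map}$ always contains a constant map, and all these quantities are nonnegative.

Choose $f_1,f_2,\ldots\in A(K)$ with dense linear span and $\|f_j\|_\infty\le2^{-j-1}$. We use the metric
$$d(x,y)^2=\sum_j|f_j(x)-f_j(y)|^2 .$$
For this metric, $\operatorname{Map}$ is compact and convex. For $g\in A(K)^m$, write
$$g(\operatorname{Map})=\{g\circ\varphi:\varphi\in\operatorname{Map}\}\subset(\mathbb R^m)^V,$$
where $(\mathbb R^m)^V$ has the unnormalized Euclidean norm. When $m$ is fixed, write $f=(f_1,\dots,f_m)$ and
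$$u_\Phi=f\circ\Phi-\mathbb E(f\circ\Phi)\in L^2_0(\Omega)^m.$$
Note that $\|u_\Phi\|\le1/2$.

For a random point $x\in K$, let $\mathbb E[x\mid\omega]$ be the barycenter of its conditional law given $\omega$. This operation commutes with functions in $A(K)$. If $(x,\omega)$ has invariant law and $\omega$ is i.i.d., then $\omega\mapsto\mathbb E[x\mid\omega]$ is a Bernoulli map.

For $z\in B^V$ and $v\in V$, put $z^v=(z_{\sigma_tv})_{t\in\Gamma}\in B^\Gamma$.

## 3. The inequality $\beta\le\alpha$

The first lemma shows that every nonconstant function of an i.i.d. process correlates with a single coordinate of some other i.i.d. process.

**Lemma 1.** *Let $\Omega$ be a Bernoulli shift and $0\ne\psi\in L^2_0(\Omega)$. Let $\kappa$ be either the standard Gaussian law or the uniform law on $\{\pm1\}$. There is an invariant coupling of $\omega\in\Omega$ with a process $\xi$ of law $\kappa^\Gamma$ such that $\mathbb E[\psi(\omega)\xi_e]\ne0$.*

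*Proof.* By pulling back, we may assume that the base is $[0,1)$ with Lebesgue measure. Choose a finite $S\subset\Gamma$ such that $\psi_S=\mathbb E[\psi\mid\omega|_S]$ is nonzero, hence nonconstant.

Consider boxes $\prod_{s\in S}I_s$ of dyadic intervals of length $2^{-k}$. Call a box *injective* if its intervals are pairwise distinct. As $k\to\infty$, the total measure of the injective boxes tends to $1$, and the box averages of $\psi_S$ converge to $\psi_S$ in $L^2$. So for large $k$ the averages over injective boxes are not all equal.

If $2^k\ge3|S|$, any two injective boxes are joined by a chain of injective boxes in which one coordinate changes at each step. To see this, pass through a third box that uses none of their intervals. Hence there are two injective boxes with different averages that differ in a single coordinate $s_0$. Let $I^+$ and $I^-$ be their intervals at $s_0$. The difference of their indicators is
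$$\chi(\omega)=(1_{I^+}-1_{I^-})(\omega_{s_0})\prod_{s\in S\setminus\{s_0\}}1_{I_s}(\omega_s),\qquad I_s\ne I^\pm ,$$
and $\mathbb E[\psi\chi]\neq0$.

Let $\mathcal G$ be the $\sigma$-algebra that records the dyadic interval of length $2^{-k}$ containing each $\omega_t$, with $I^+$ and $I^-$ merged into one class. The set $D=\{t:\chi(t\omega)\neq0\}$ is $\mathcal G$-measurable. Given $\mathcal G$, the values $\chi(t\omega)$ for $t\in D$ are independent fair signs, since they are decided by the distinct coordinates $\omega_{s_0t}$.

Take $\gamma$ of law $\kappa^\Gamma$, independent of $\omega$. Put $\xi_t=\chi(t\omega)|\gamma_t|$ for $t\in D$, and $\xi_t=\gamma_t$ otherwise. The construction is equivariant, $\xi$ has law $\kappa^\Gamma$, and
$$\mathbb E[\psi\xi_e]=\mathbb E|\gamma_e|\cdot\mathbb E[\psi\chi]\ne0.\qquad\blacksquare$$

Call a Bernoulli map *Gaussian* if its base is a finite or countable product of standard Gaussian lines. For such a base, let $P_k$ be the projection onto the $k$-th Wiener chaos. Thus $P_1$ projects onto the closed span of the coordinate functions.

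**Lemma 2.** *For each $m$, the family of projections $p(u_\Phi)$ has a largest element $p_m$. There is a Gaussian Bernoulli map with $p(P_1u_\Phi)=p_m$. Moreover, $\beta(K)=\sup_m\operatorname{Tr}p_m$, and the supremum defining $\beta(K)$ is attained.*

*Proof.* Given Bernoulli maps $\Phi_k$ on $\Omega_k$, $k\ge1$, define their *mixture* on the Bernoulli shift $\prod_k\Omega_k$ by
$$\Phi(\omega^1,\omega^2,\dots)=\sum_k2^{-k}\Phi_k(\omega^k).$$
The terms of $u_\Phi=\sum_k2^{-k}u_{\Phi_k}$ lie in mutually orthogonal submodules. So $au_\Phi=0$ if and only if $au_{\Phi_k}=0$ for all $k$. That is, $p(u_\Phi)=\bigvee_kp(u_{\Phi_k})$.

The family of projections $p(u_\Phi)$ is therefore closed under countable suprema. It contains an element $p_m$ of maximal trace, and this element is the largest because the trace is faithful.

By (2) and continuity of dimension, $\dim_\Gamma H_\Phi$ is the supremum over $m$ of $\operatorname{Tr}p(u_\Phi)$. Hence $\beta(K)=\sup_m\operatorname{Tr}p_m$. A mixture of maps realizing $p_1,p_2,\ldots$ attains this value.

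Mixtures of Gaussian maps are Gaussian, and $P_1u_\Phi=\sum_k2^{-k}P_1u_{\Phi_k}$. So the projections $p(P_1u_\Phi)$ also have a largest element $p'$. Since $P_1$ is $\mathcal N$-linear, $p'\le p_m$.

Suppose $p'\ne p_m$. Then, for some Bernoulli map $\Psi$, the vector $(1-p')u_\Psi$ has a nonzero component $\psi$. Take the Gaussian process $\xi$ given by Lemma 1, and put $\Phi=\mathbb E[\Psi\mid\xi]$. The operator $P_1\mathbb E[\,\cdot\mid\xi]$ is bounded and equivariant, hence $\mathcal N$-linear. So the corresponding component of $(1-p')P_1u_\Phi$ is $P_1\mathbb E[\psi\mid\xi]$. Its inner product with $\xi_e$ is nonzero, contradicting the definition of $p'$. ∎

**Proposition 3.** $\beta(K)\le\alpha(K)$.

*Proof.* Fix $m$. Take a Gaussian map $\Phi=\Phi(\xi)$ such that $y=P_1u_\Phi$ has support $p_m$. For $\tau>0$, put
$$q=1_{[\tau,\infty)}(D_y),\qquad a=D_y^{-1/2}q\in\mathcal N_m.$$
Then $D_{ay}=aD_ya=q$, and $\operatorname{Tr}q\to\operatorname{Tr}p_m$ as $\tau\to0$.

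Let $\gamma$ be an i.i.d. standard Gaussian $\mathbb R^m$-valued process independent of $\xi$. Define
$$\zeta_e=ay+(1-q)\gamma_e,\qquad \zeta_s=\zeta_e\circ s.$$
The components of the $\zeta_s$ lie in the first chaos of $(\xi,\gamma)$, and $D_{\zeta_e}=q+(1-q)=1$. So they are jointly Gaussian and orthonormal, and $\zeta$ is i.i.d. standard Gaussian. Also
$$\mathbb E|\zeta_e-ay|^2=m-\operatorname{Tr}q. \tag{3}$$

Next we approximate $ay$ by an affine function of a Bernoulli map. For $0<\rho<1$ and an independent copy $\xi'$ of $\xi$, put
$$\Phi_\rho(\xi)=\mathbb E\big[\Phi(\rho\xi+\sqrt{1-\rho^2}\,\xi')\,\big|\,\xi\big].$$
This is a Bernoulli map. Mehler's formula gives $u_{\Phi_\rho}=\sum_{k\ge1}\rho^kP_ku_\Phi$. Hence $\rho^{-1}au_{\Phi_\rho}\to ay$ in $L^2$ as $\rho\to0$.

By strong density, we can therefore choose $\rho$, and then $a'\in M_m(\mathbb R\Gamma)$, so that $a'u_{\Phi_\rho}$ is as close to $ay$ as we wish. Since $a'$ is a finite sum, $a'u_{\Phi_\rho}=g\circ\Phi_\rho$ for some $g\in A(K)^m$. The pair $(\Phi_\rho(\xi),\zeta)$ has invariant law, so (3) gives $\alpha(K)\ge\operatorname{Tr}q$. Let $\tau\to0$ and take the supremum over $m$. ∎

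## 4. The inequality $\alpha\le\operatorname{mdim}_\Sigma$

**Lemma 4.** *Let $C\subset\mathbb R^N$ be nonempty, compact and convex, and let $z$ be a standard Gaussian vector. Suppose that $R>0$ and $k\in\mathbb N$ satisfy*
$$R+\mathbb E\operatorname{dist}(z,C)<\sqrt{k-1}.$$
*Then there is a subspace $Y$ with $\dim Y\ge N-k$ such that the orthogonal projection $P_YC$ contains the closed ball $B_Y(R)$ of radius $R$ about $0$.*

*Proof.* Let $T$ be the set of unit vectors $y$ with $\max_{c\in C}\langle c,y\rangle\le R$. If $T$ is empty, take $Y=\mathbb R^N$.

Otherwise, $\langle z,y\rangle\le R+\operatorname{dist}(z,C)$ for all $y\in T$, so $w(T)<\sqrt{k-1}$. By (G3), some $k\times N$ matrix has a kernel $Y$ disjoint from $T$.

In either case the support function of $P_YC$ exceeds $R$ at every unit vector of $Y$. Hence $P_YC\supset B_Y(R)$. ∎

**Lemma 5.** *Let $M$ be a compact metrizable convex set and $Y$ a Euclidean space. Let $\Lambda:M\to Y$ be continuous and affine, with $\Lambda(M)\supset B_Y(R)$. If $\mathcal V$ is a finite open cover of $M$ and $\operatorname{diam}\Lambda(O)\le R/4$ for all $O\in\mathcal V$, then $\mathcal V$ has order at least $\dim Y$.*

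*Proof.* Cover $B_Y(R)$ by finitely many open balls of radius $R/4$ with centers in $B_Y(R)$. Lift the centers to $M$ and combine the lifts using a partition of unity. This gives a continuous $S:B_Y(R)\to M$ with $|\Lambda S(y)-y|\le R/4$.

Take a partition of unity $(\chi_O)$ subordinate to $\mathcal V$, and a point $x_O$ in each nonempty $O\in\mathcal V$. Put
$$J(y)=\sum_O\chi_O(S(y))\,\Lambda(x_O).$$
Then $|J(y)-y|\le R/2$. For $y_0\in B_Y(R/2)$, the map $y\mapsto y_0+y-J(y)$ sends $B_Y(R)$ to itself. By Brouwer's theorem it has a fixed point, so $y_0$ lies in the image of $J$.

The image of $J$ therefore has interior in $Y$. It is also contained in finitely many affine subspaces whose dimensions are at most the order of $\mathcal V$. ∎

**Proposition 6.** $\alpha(K)\le\operatorname{mdim}_\Sigma(K)$.

*Proof.* Let $0<b<\alpha(K)$. Choose $m$, $g$ and $(x,\zeta)$ with
$$\Delta:=\mathbb E|\zeta_e-g(x)|^2<m-b.$$
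Let $z$ be a standard Gaussian vector in $(\mathbb R^m)^V$. We first show that, for every $F,\delta$ and all large $i$,
$$\mathbb E\operatorname{dist}(z,g(\operatorname{Map}))^2\le(m-b)n. \tag{4}$$

Put $\Phi=\mathbb E[x\mid\zeta]$. For finite $W\ni e$, let $\Phi_W$ be a Borel version of $\mathbb E[x\mid\zeta|_W]$. By Jensen's inequality, $\mathbb E|\zeta_e-g(\Phi_W)|^2\le\Delta$. As $W$ increases to $\Gamma$, both $s\Phi_W(\zeta)$ and $\Phi_W(s\zeta)$ converge almost surely to $s\Phi(\zeta)$, by martingale convergence. Hence
$$\eta_W:=\sum_{s\in F}\mathbb E\,d\big(s\Phi_W(\zeta),\Phi_W(s\zeta)\big)^2\longrightarrow0.$$

Define $\varphi_z(v)=\Phi_W(z^v)$. For all but $o(n)$ points $v$, the following hold:

- the map $t\mapsto\sigma_tv$ is injective on $W\cup WF$, and $\sigma_ev=v$;
- $\sigma_t\sigma_sv=\sigma_{ts}v$ for all $t\in W$ and $s\in F$.

At such a point, $z^v$ has the same law as $\zeta$ on $W\cup WF$, and $\varphi_z(\sigma_sv)=\Phi_W(sz^v)$ for $s\in F$. Summing over $v$ and using Markov's inequality gives
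$$\mathbb E|z-g\circ\varphi_z|^2\le(\Delta+o(1))n,\qquad \mathbb P(\varphi_z\notin\operatorname{Map})\le\eta_W/\delta^2+o(1).$$

Since $\operatorname{Map}$ is nonempty, $\operatorname{dist}(z,g(\operatorname{Map}))\le|z|+\|g\|_\infty\sqrt n$. The right side has fourth moment at most $C_1^2n^2$, where $C_1$ depends only on $m$ and $g$. Applying Cauchy–Schwarz on the event $\varphi_z\notin\operatorname{Map}$, we obtain
$$\tfrac1n\,\mathbb E\operatorname{dist}(z,g(\operatorname{Map}))^2\le\Delta+C_1\sqrt{\eta_W}/\delta+o(1).$$
Taking $W$ large proves (4).

Now fix $\theta>0$. Choose a finite open cover $\mathcal U$ of $K$ with $\operatorname{diam}g(U)\le\theta/4$ for all $U\in\mathcal U$. This cover does not depend on $F$, $\delta$ or $i$. By (4), Lemma 4 applies to $C=g(\operatorname{Map})$ with
$$R=\theta\sqrt n,\qquad k=\big\lceil(\sqrt{m-b}+\theta)^2n\big\rceil+2.$$
Let $Y$ be the resulting subspace, and put $\Lambda(\varphi)=P_Y(g\circ\varphi)$. Each member of $\mathcal U^V|_{\operatorname{Map}}$ has $\Lambda$-image of diameter at most $R/4$. Lemma 5 gives $\mathcal D(\mathcal U^V|_{\operatorname{Map}})\ge mn-k$. Therefore
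$$\operatorname{mdim}_\Sigma(K)\ge m-(\sqrt{m-b}+\theta)^2.$$
Let $\theta\to0$, and then let $b$ increase to $\alpha(K)$. ∎

## 5. The inequality $\operatorname{mdim}_\Sigma\le\beta$

The next lemma removes the dependence on $\Sigma$.

**Lemma 7.** *For $g\in A(K)^m$,*
$$\inf_{F,\delta}\limsup_i\frac{w(g(\operatorname{Map}))}{n}\le\sup_\Phi\mathbb E\langle\zeta_e,g(\Phi(\zeta))\rangle,$$
*where $\Phi$ ranges over Bernoulli maps on the standard Gaussian shift $(\mathbb R^m)^\Gamma$.*

*Proof.* Let $\ell$ be the left side, which is finite. Take $F_k\uparrow\Gamma$ and $\delta_k\downarrow0$. We can choose $i_k\to\infty$ and measurable maps $z\mapsto\varphi_z\in\operatorname{Map}(F_k,\delta_k,\sigma_{i_k})$ such that
$$\mathbb E\langle z,g\circ\varphi_z\rangle\ge(\ell-1/k)n.$$
For measurability, maximize over a sufficiently fine finite net in the microstate space.

Let $v\in V$ be uniform and independent of $z$. Let $\lambda_k$ be the law of $(\varphi_z(v),z^v)$ on $K\times(\mathbb R^m)^\Gamma$. The second marginals converge to the standard Gaussian product measure. So $(\lambda_k)$ is tight and has a subsequential limit $\lambda$.

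For each $s\in\Gamma$, the pair $(\varphi_z(\sigma_sv),z^{\sigma_sv})$ also has law $\lambda_k$. Its distance from $(s\varphi_z(v),sz^v)$, in a product metric, tends to zero in probability. Hence $\lambda$ is invariant.

The continuous function $(x,\zeta)\mapsto\langle\zeta_e,g(x)\rangle$ is bounded in $L^2(\lambda_k)$ uniformly in $k$. Also $\sigma_ev=v$ with probability tending to one. It follows that $\int\langle\zeta_e,g(x)\rangle\,d\lambda\ge\ell$. Now take $\Phi=\mathbb E_\lambda[x\mid\zeta]$. ∎

**Proposition 8.** *For $0<\varepsilon<1$, we have $h_2(4\varepsilon)\le\beta(K)\log(3/\varepsilon)$.*

*Proof.* We may assume that $\beta=\beta(K)$ is finite. Choose $m$ with $2^{-m}\le\varepsilon$, so that
$$d(x,y)^2\le|f(x)-f(y)|^2+\varepsilon^2. \tag{5}$$
Put $q=1-p_m$. By Lemma 2, $qu_\Phi=0$ for every Bernoulli map, and $\|1-q\|_2^2\le\beta$.

Fix $0<\theta<1$. Choose $a=\sum_sa_ss\in M_m(\mathbb R\Gamma)$ with $\|a-q\|_2<\theta$. Define $g\in A(K)^m$ and a linear operator $A$ on $(\mathbb R^m)^V$ by
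$$g(x)=\sum_sa_sf(s^{-1}x),\qquad (Ay)(v)=\sum_sa_s\,y(\sigma_{s^{-1}}v).$$

*Step 1: the image of $C=f(\operatorname{Map})$ under $A$ has small width.* For every $\Phi$ as in Lemma 7,
$$\mathbb E\langle\zeta_e,g\circ\Phi\rangle=\langle\zeta_e,(a-q)u_\Phi\rangle\le\|(a-q)^*\zeta_e\|\,\|u_\Phi\|\le\theta/2,$$
because $D_{\zeta_e}=1$. So there are $F,\delta$ such that $w(g(\operatorname{Map}))\le\theta n$ for large $i$.

Enlarge $F$ and decrease $\delta$ so that $|g\circ\varphi-A(f\circ\varphi)|\le\theta\sqrt{n/m}$ for all $\varphi\in\operatorname{Map}$. Since $\mathbb E|z|\le\sqrt{mn}$, we get
$$w(AC)\le2\theta n. \tag{6}$$

*Step 2: $A$ has few small singular values.* The sofic conditions give $n^{-1}\|I-A\|_{HS}^2\to\|1-a\|_2^2$, where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. Also $\|1-a\|_2\le\sqrt\beta+\theta$.

Let $Y$ be the span of the eigenvectors of $A^*A$ with eigenvalue less than $\theta$, and put $r=\dim Y$. For $y\in Y$ we have $|(I-A)y|\ge(1-\sqrt\theta)|y|$. Hence, for large $i$,
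$$r\le\Big(\frac{\sqrt\beta+2\theta}{1-\sqrt\theta}\Big)^2n. \tag{7}$$

*Step 3: covering.* The projection $Q$ onto $Y^\perp$ factors as $Q=LA$ with $\|L\|\le\theta^{-1/2}$. By (G1) and (6), $w(QC)\le2\sqrt\theta\,n$. By (G2), the set $QC$ is covered by at most $\exp(4C_0\theta n/\varepsilon^2)$ balls of radius $\varepsilon\sqrt n$.

The set $(I-Q)C$ lies in an $r$-dimensional ball of radius $\sqrt n$. It is therefore covered by at most $(3/\varepsilon)^r$ balls of radius $\varepsilon\sqrt n$.

By (5), two microstates assigned to the same pair of balls have $d_2$-distance at most $3\varepsilon$. Thus
$$\frac1n\log\operatorname{sep}_{4\varepsilon}(\operatorname{Map},d_2)\le\frac rn\log\frac3\varepsilon+\frac{4C_0\theta}{\varepsilon^2}.$$
Use (7) and let $\theta\to0$. ∎

**Proof of Theorem C.** Let $L(\varepsilon)$ be the least number of sets of diameter less than $\varepsilon$ that cover $K$. Since $\|f_j\|_\infty\le2^{-j-1}$, only $O(|\log\varepsilon|)$ coordinates matter at scale $\varepsilon$. Hence $\log L(\varepsilon)=O(|\log\varepsilon|^2)$.

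Fix $t>0$, and take a maximal $(d_2,\varepsilon^{1+t})$-separated subset of $\operatorname{Map}$. Every microstate $\varphi$ is within $\varepsilon^{1+t}$ of some member $\psi$ of this subset. Then $d(\varphi(v),\psi(v))<\varepsilon/2$ outside an exceptional set of at most $4\varepsilon^{2t}n$ points.

Record $\psi$, the exceptional set, and, for each exceptional $v$, a member of the cover of $K$ containing $\varphi(v)$. Two microstates with the same record have $d_\infty$-distance less than $\varepsilon$. Therefore
$$h_\infty(\varepsilon)\le h_2(\varepsilon^{1+t})+\log2+4\varepsilon^{2t}\log L(\varepsilon).$$
Proposition 8 now gives $\limsup_{\varepsilon\to0}h_\infty(\varepsilon)/|\log\varepsilon|\le(1+t)\beta(K)$. Let $t\to0$, and combine this with Propositions 3 and 6 and (S2):
$$\beta(K)\le\alpha(K)\le\operatorname{mdim}_\Sigma(K)\le\liminf_{\varepsilon\to0}\frac{h_\infty(\varepsilon)}{|\log\varepsilon|}\le\limsup_{\varepsilon\to0}\frac{h_\infty(\varepsilon)}{|\log\varepsilon|}\le\beta(K).$$

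So all these quantities are equal. If $\beta(K)>0$, then $h_\infty(\varepsilon)\to\infty$, and $h_\Sigma(K)=\infty$. If $\beta(K)=0$, Proposition 8 gives $h_\Sigma(K)=0$. Attainment of the supremum was proved in Lemma 2. ∎

The last display also shows that the sofic metric mean dimension of $(K,d)$ equals $\operatorname{mdim}_\Sigma(K)$.

## 6. The zero–infinity law

**Proof of Theorem D.** By Theorem C, it suffices to rule out $0<\beta(K)<\infty$. Suppose that this holds, and let $R$ bound the norms of the points of $K$.

Since $\beta(K)>0$, there is a Bernoulli map $\Psi$ that is not almost surely constant. As $E$ is separable, $\langle\Psi,f\rangle$ is nonconstant for some $f\in E$. Apply Lemma 1, with signs, to this function minus its mean, and condition $\Psi$ on the resulting sign process. We obtain a Bernoulli map $\Phi$ on the uniform shift $\{\pm1\}^\Gamma$ with $\mathbb E[\omega_e\Phi]\ne0$. Here and below, integrals in $E^*$ are weak\* integrals.

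For finite $S\subset\Gamma$, put
$$\omega_S=\prod_{s\in S}\omega_s,\qquad x_S=\mathbb E[\omega_S\Phi]\in E^*.$$
By equivariance, $\|x_{St}\|=\|x_S\|$ for all $t\in\Gamma$. In particular, all the $x_{\{t\}}$ have the same nonzero norm.

Let $P$ be the projection onto $H_\Phi$. For nonempty $S$ and $f\in E$, the number $x_S(f)$ is the inner product of $\omega_S$ with an element of $H_\Phi$ of norm at most $R\|f\|$. Hence
$$\|x_S\|\le R\,\|P\omega_S\|. \tag{8}$$

The $\omega_S$ with $S\neq\emptyset$ form an orthonormal basis of $L^2_0$. Let $\Gamma_S=\{t:St=S\}$, a finite subgroup. The span of the orbit of $\omega_S$ embeds in $\ell^2(\Gamma)$ by $\omega_S\mapsto|\Gamma_S|^{-1/2}1_{\Gamma_S}$. This orbit therefore contributes $\|P\omega_S\|^2/|\Gamma_S|$ to the sum defining $\dim_\Gamma H_\Phi$. Exactly $|S|/|\Gamma_S|$ right translates of $S$ contain $e$. Thus
$$\sum_{S\ni e}\frac{\|P\omega_S\|^2}{|S|}=\dim_\Gamma H_\Phi\le\beta(K)<\infty. \tag{9}$$

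Fix a nonempty finite $S$ and $s\in S$. As $t$ ranges over $\Gamma\setminus S$, the sets $(S\cup\{t\})s^{-1}$ are distinct, contain $e$, and have the same size. By (8) and (9), $\|x_{S\cup\{t\}}\|\to0$ as $t$ leaves finite sets. Since $\Gamma$ is infinite, we can inductively choose distinct $t_1,t_2,\ldots$ with
$$\sum_{\emptyset\ne S\subset\{t_1,\dots,t_{k-1}\}}\|x_{S\cup\{t_k\}}\|\le2^{-k}\qquad\text{for all }k.$$

Let $c_1,\dots,c_k\in[-1,1]$. The Riesz product $\prod_{j\le k}(1+c_j\omega_{t_j})$ is a probability density, so its integral against $\Phi$ has norm at most $R$. In its expansion, the constant term contributes norm at most $R$. The terms of degree at least two contribute at most $1$ in total. Hence
$$\Big\|\sum_{j\le k}c_jx_{\{t_j\}}\Big\|\le2R+1 .$$

So the series $\sum_jx_{\{t_j\}}$ is weakly unconditionally Cauchy. By the Bessaga–Pełczyński theorem [AK06, §2.4], every such series converges in a Banach space containing no copy of $c_0$. This is impossible, because its terms have constant nonzero norm.

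For the listed examples, take $E$ to be $C(X)$, the self-adjoint part of the $C^*$-algebra, or the space of continuous affine functions on the simplex. In each case $E^*$ is an $L^1$-space or the hermitian part of the predual of a von Neumann algebra. Such spaces are weakly sequentially complete [Ta79, §III.5], so they do not contain $c_0$. ∎

**Proof of Theorem A.** The fixed points of $\mathcal M(X)$ are the invariant probability measures on $X$. Disintegration over $\Omega$ identifies invariant probability measures on $X\times\Omega$ having Bernoulli second marginal with Bernoulli maps $\Omega\to\mathcal M(X)$. Product measures correspond to almost surely constant maps, which are the maps with $H_\Phi=0$.

Hence $X$ is Bernoulli-correlated if and only if $\beta(\mathcal M(X))>0$. Theorems C and D now give the three cases.

Finally, $X$ embeds in $\mathcal M(X)$ by Dirac measures. So $h_\Sigma(X)>0$ forces the first case, which does not depend on $\Sigma$. ∎

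## 7. Proof of Theorem B

### Amenable groups

If $h_{\rm top}(X)>0$, then $X$ is Bernoulli-correlated by Theorem A.

Conversely, suppose that $X$ is Bernoulli-correlated. By Lemma 1 and conditioning, there are a Bernoulli map $\Phi:\mathbb R^\Gamma\to\mathcal M(X)$ on the Gaussian shift and $f\in C(X)$ with
$$c:=\mathbb E\Big[\xi_e\int f\,d\Phi(\xi)\Big]>0.$$
For finite $F\subset\Gamma$, let $T_F=\{(f(sx))_{s\in F}:x\in X\}$. By equivariance,
$$w(T_F)\ge\mathbb E\int\sum_{s\in F}\xi_sf(sx)\,d\Phi(\xi)(x)=c|F|.$$

Suppose that $L$ points of $T_F$ are $c/2$-dense in $T_F$ for the supremum norm. The standard bound for a maximum of $L$ Gaussian variables gives
$$w(T_F)\le c|F|/2+\|f\|_\infty\sqrt{2|F|\log L}.$$
Thus $\log L\ge c^2|F|/(8\|f\|_\infty^2)$. Taking $F$ along a Følner sequence shows that $h_{\rm top}(X)>0$.

### Nonamenable groups

We use Bowen's theorem that, over a nonamenable countable group, all nontrivial Bernoulli shifts factor onto each other [Bo19].

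Let $Z=\{0,1\}^\Gamma$. For $k\ge0$, let $\nu_k$ be the Bernoulli measure in which ones have density $\delta_k=2^{-k-2}$. Choose measurable factor maps $\vartheta_k:(Z,\nu_{k+1})\to(Z,\nu_k)$. Their inverse limit gives random points $y^k\in Z$ with invariant joint law, such that $y^k$ has law $\nu_k$ and $y^k=\vartheta_k(y^{k+1})$.

For nonempty finite $W\subset\Gamma$, define the subshift
$$Z(k,W)=\Big\{z\in Z:\sum_{t\in W}z_{ts}\le2\delta_k|W|\text{ for all }s\in\Gamma\Big\}.$$
For a sufficiently good microstate $\varphi$ of this subshift, $\varphi(v)_t=\varphi(\sigma_tv)_e$ holds for all $t\in W$, outside an arbitrarily small proportion of points $v$. Averaging the defining inequality over $v$ shows that the density of ones in $(\varphi(v)_e)_v$ is at most $2\delta_k$ plus an arbitrarily small error. By (S1),
$$h_\Sigma(Z(k,W))\le H(2\delta_k), \tag{10}$$
where $H$ is the binary entropy function.

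**Claim.** *For all $k$ and $\varepsilon>0$, there are $W$ and a continuous equivariant map $\pi:Z\to Z(k,W)$ with $\mathbb P(\pi(y^{k+1})_e\ne y^k_e)<\varepsilon$.*

*Proof.* Define $r_W(z)$ by setting to zero all coordinates in every window $Ws$ on which $z$ violates the defining inequality. The map $r_W:Z\to Z(k,W)$ is continuous and equivariant. At most $|W|$ windows contain $e$, so Hoeffding's inequality gives
$$\mathbb P(r_W(y^k)_e\ne y^k_e)\le|W|e^{-2\delta_k^2|W|}.$$
Fix $W$ so that this is less than $\varepsilon/2$.

Approximate the set $\{z:\vartheta_k(z)_e=1\}$ in $\nu_{k+1}$-measure by a clopen set. This gives a continuous equivariant $\vartheta':Z\to Z$ for which $\mathbb P(\vartheta'(y^{k+1})_e\ne y^k_e)$ is as small as we wish. Since $r_W(z)_e$ depends on finitely many coordinates, $\pi=r_W\circ\vartheta'$ works once the approximation is good enough. ∎

Using the Claim, choose maps $\pi_k:Z\to Z_k:=Z(k,W_k)$ inductively as follows. For $j\le k$, put
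$$x^{j,k}=\pi_j\cdots\pi_{k-1}(y^k),\qquad x^{k,k}=y^k.$$
Each output coordinate of the previously chosen maps depends on finitely many input coordinates. So we can choose $\pi_k$ such that
$$\mathbb P(x^{j,k+1}_e\ne x^{j,k}_e)<2^{-k-3}\qquad\text{for all }j\le k. \tag{11}$$
Define
$$X=\{(z^j)_{j\ge0}:z^j\in Z,\ z^j=\pi_j(z^{j+1})\text{ for all }j\},$$
with the diagonal action.

*$X$ is Bernoulli-correlated.* By (11), invariance and the Borel–Cantelli lemma, the limits $x^j=\lim_kx^{j,k}$ exist almost surely. By continuity of the $\pi_j$, the point $x=(x^j)_j$ lies in $X$. The pair $(x,y^0)$ has invariant law, and (11) gives $\mathbb P(x^0_e\ne y^0_e)<1/4$. If $x$ were independent of $y^0$, this probability would be at least $\min(\delta_0,1-\delta_0)=1/4$. So the joint law is not a product. By Theorem A, $\operatorname{mdim}_\Sigma(\mathcal M(X))=\infty$ for every $\Sigma$.

*$X$ has zero entropy.* The only fixed point of $Z_j$ is the zero configuration, so $\pi_j(0)=0$. Thus $X$ has a fixed point, and $h_\Sigma(X)\ge0$.

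Fix compatible metrics and $\varepsilon>0$. The coordinate $z^k$ determines $z^0,\dots,z^{k-1}$. So for large $k$, the coordinate map $X\to Z_k$ has fibers of diameter less than $\varepsilon$. By compactness, it sends pairs at distance at least $\varepsilon$ to pairs at distance at least some $\varepsilon'>0$. It also sends sufficiently good microstates into any prescribed microstate space of $Z_k$ [Li13, Lemma 2.10]. Hence, by (10), the quantity $h_\infty(\varepsilon)$ for $X$ satisfies
$$h_\infty(\varepsilon)\le h_\Sigma(Z_k)\le H(2\delta_k)$$
for all large $k$. Letting $k\to\infty$ gives $h_\Sigma(X)=0$ for every $\Sigma$. ∎

## References

[AK06] F. Albiac and N. Kalton, *Topics in Banach Space Theory*, Springer, 2006.

[ALMT14] D. Amelunxen, M. Lotz, M. McCoy and J. Tropp, Living on the edge: phase transitions in convex programs with random data, *Inf. Inference* 3 (2014).

[Bo16] L. Bowen, Zero entropy is generic, *Entropy* 18 (2016).

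[Bo19] L. Bowen, Finitary random interlacements and the Gaboriau–Lyons problem, *Geom. Funct. Anal.* 29 (2019); arXiv:1707.09573.

[BS25] D. Burguet and R. Shi, Topological mean dimension of induced systems, *Trans. Amer. Math. Soc.* (2025).

[GW95] E. Glasner and B. Weiss, Quasi-factors of zero-entropy systems, *J. Amer. Math. Soc.* 8 (1995).

[Go88] Y. Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$, in *Lecture Notes in Math.* 1317, Springer, 1988.

[Gr99] M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps I, *Math. Phys. Anal. Geom.* 2 (1999).

[Ha17] B. Hayes, Metric mean dimension for algebraic actions of sofic groups, *Trans. Amer. Math. Soc.* 369 (2017).

[Ke14] D. Kerr, Bernoulli actions of sofic groups have completely positive entropy, *Israel J. Math.* 202 (2014).

[KL05] D. Kerr and H. Li, Dynamical entropy in Banach spaces, *Invent. Math.* 162 (2005).

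[KL16] D. Kerr and H. Li, *Ergodic Theory: Independence and Dichotomies*, Springer, 2016.

[Li13] H. Li, Sofic mean dimension, *Adv. Math.* 244 (2013); arXiv:1105.0140.

[LLi18] H. Li and B. Liang, Mean dimension, mean rank, and von Neumann–Lück rank, *J. Reine Angew. Math.* 739 (2018).

[LL25] H. Li and K. Liu, Local entropy theory, combinatorics, and local theory of Banach spaces, arXiv:2507.03338.

[LL26] X. Li and Z. Liu, A hard-core subshift whose sofic mean dimension depends on the sofic approximation, arXiv:2607.21398.

[LQ25] K. Liu and Y. Qiao, Relative topological entropy and relative mean dimension of induced factors, arXiv:2511.18040.

[Lü02] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

[SZ23] R. Shi and G. Zhang, Mean topological dimension of induced amenable group actions, arXiv:2308.03270.

[Ta79] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.

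[Ve18] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
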